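\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}}{\hfill\rule{3mm}{3mm}\par\medskip}

\title{{\large\bf List $(t-1)$-colouring of $K_t$-minor-free graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the following holds for some constant $c>0$. If $G$ has no $K_t$ minor, every vertex has a list of $t-1$ colours, and adjacent lists share at most $ct/(\log t)^4$ colours, then $G$ has a proper colouring from these lists. The list size $t-1$ cannot be lowered, even when adjacent lists share at most one colour, and the bound on the intersections cannot be raised to $(1/2+\varepsilon)t$. Thus, for large $t$, Hadwiger's bound holds exactly for lists with separation, although it fails for arbitrary lists.

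\medskip
\noindent{\bf Keywords:} graph minor; Hadwiger's conjecture; lists with separation; list colouring.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $\log$ is the natural logarithm. Let $L$ give each vertex $v$ of a graph $G$ a set $L(v)$ of colours, called its {\em list}. An {\em $L$-colouring} is a proper colouring in which each vertex receives a colour from its list. The graph is {\em $k$-choosable} if such a colouring exists whenever all lists have at least $k$ colours.

Voigt \cite{Voigt} found planar graphs that are not $4$-choosable. Two opposite restrictions on the lists make four colours sufficient again. One is that all lists are equal, which gives the Four Colour Theorem. The other is that adjacent lists have small intersection. Answering a question of Kratochv\'{\i}l, Tuza and Voigt \cite{KTV}, Zhu \cite{Zhu} proved that a planar graph can be coloured from lists of size $4$ if adjacent lists share at most $2$ colours. By an example of Mirzakhani \cite{Mir}, one cannot allow $3$ common colours.

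Planar graphs have no $K_5$ minor, and for graphs with no $K_t$ minor the role of the number $4$ is played by $t-1$. For arbitrary lists, $t-1$ colours are far from enough. Bar\'at, Joret and Wood \cite{BJW} showed that $(4/3-o(1))t$ may be needed, and Steiner \cite{Steiner} raised this to $(2-o(1))t$. That $O(t)$ colours suffice was proved only recently \cite{OAlist,GuXu}. For equal lists, the sufficiency of $t-1$ colours is Hadwiger's conjecture \cite{Had}. It is true for $t\le 6$ \cite{RST}, but a recent preprint \cite{OAhad} disproves it in general. So the first restriction does not carry over to all $t$, and we ask about the second.

\begin{question}\label{q1}
Can every $K_t$-minor-free graph be coloured from lists of size $t-1$ if adjacent lists share few colours? If so, how many may they share?
\end{question}

I know of no published bound for large $t$ that improves on the general bound $O(t)$, even when adjacent lists share at most one colour. The orientation argument for that case (see \cite{KTV,DEKO}) gives $O(t\sqrt{\log t})$. The probabilistic bounds in \cite{KTV,DEKO,BM} depend on the maximum degree or on the size of the graph. The value $t-1$ has been reached for improper colourings \cite{EKKOS,Defect}. We show that it can be reached for proper colourings, with intersections of nearly linear size.

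\begin{definition}[\cite{KTV}]
A graph is {\em $(k,s)$-choosable} if it has an $L$-colouring for every $L$ such that $|L(v)|\ge k$ for all vertices $v$ and $|L(u)\cap L(v)|\le s$ for all edges $uv$.
\end{definition}

\begin{theorem}\label{main}
There is a constant $c>0$ such that for all $t\ge 2$ and $s\le ct/(\log t)^4$, every $K_t$-minor-free graph is $(t-1,s)$-choosable.
\end{theorem}

The list size is best possible, and the bound on $s$ is best possible up to a factor $O((\log t)^4)$.

\begin{theorem}\label{sharp}
For every $t\ge 3$, some $K_t$-minor-free graph is not $(t-2,1)$-choosable. For every $\varepsilon>0$ and all large $t$, some $K_t$-minor-free graph is not $(t-1,(1/2+\varepsilon)t)$-choosable.
\end{theorem}

Hence for large $t$ and $1\le s\le ct/(\log t)^4$, the least $k$ for which all $K_t$-minor-free graphs are $(k,s)$-choosable is exactly $t-1$. Theorem~\ref{main} has content only for large $t$, so it does not contain Zhu's theorem.

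\section{The proof}

We arrange the vertices in levels and colour them from the top level down. A vertex has at most $t-2$ neighbours far above it, and we exercise no control over their colours. These neighbours may leave it with a single colour. However, the two ends of an edge also have at most $t-2$ such neighbours in total. Since their lists are separated, they cannot both be short of colours. A vertex that is short of colours is coloured deterministically, and ahead of its level if necessary. The other vertices are coloured at random.

Some ingredients come from earlier work. The contraction argument of Lemma~\ref{contract} is standard; versions of it appear in \cite{EKKOS,NPS}. The repeated use of separators in Lemma~\ref{sparse} follows Lipton and Tarjan \cite{LT}. Colouring vertices of large degree first, while the Local Lemma protects their neighbours, is an idea of Dvo\v{r}\'ak, Esperet, Kang and Ozeki \cite{DEKO}. Random sublists are used for separated lists in \cite{DEKO,BM}.

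We write $|F|$ and $e(F)$ for the numbers of vertices and edges of a graph $F$. For a vertex set $S$, we write $N(S)$ for the set of vertices outside $S$ with a neighbour in $S$. Three known results are used.

\begin{enumerate}
\item[(T1)] (Kostochka \cite{Kos}, Thomason \cite{Tho}.) There is a constant $\kappa\ge1$ such that $e(F)\le \kappa q\sqrt{\log q}\,|F|$ for all $q\ge3$ and all $K_q$-minor-free graphs $F$.
\item[(T2)] (Alon, Seymour and Thomas \cite{AST}.) From a $K_t$-minor-free graph $F$ one can delete at most $t^{3/2}|F|^{1/2}$ vertices so that each remaining component has at most $2|F|/3$ vertices.
\item[(T3)] (The Local Lemma \cite{EL}.) Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D\ge1$ of the others. If $4pD\le 1$, then with positive probability none of them occurs.
\end{enumerate}

It is enough to prove Theorem~\ref{main} for large $t$. For the remaining values we decrease $c$ until $s<1$, and then adjacent lists are disjoint. So assume that $t$ is large. The notation $o(1)$ refers to $t\to\infty$ and is uniform in all other data. Put
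\[
d=\kappa t\sqrt{\log t},\qquad \Delta=50d,\qquad \rho(b)=14\kappa b(\log t)^{3/2},
\]
\[
g=\lceil 20\log_2 t\rceil,\qquad m=\lceil 110\log t\rceil,\qquad r=\lceil t^{1/3}\rceil,
\]
\[
R=\lfloor c_0t/(\log t)^{5/2}\rfloor,\qquad M=\lceil 100\rho(R)\rceil .
\]
We choose the constant $c_0>0$ small, and then $c$ small in terms of $c_0$, so that
\begin{equation}\label{const}
(5g+1)M\le \frac{t}{100},\qquad m(M+R)\le\frac{t}{200},\qquad m\Delta s\le \frac{Rt}{1000}.
\end{equation}
In Lemmas~\ref{contract}--\ref{levels}, $G$ is an arbitrary $K_t$-minor-free graph. By (T1), every minor $F$ of $G$ has at most $d|F|$ edges.

\begin{lemma}\label{contract}
Assume $H\subseteq V(G)$ and $\mathcal S$ is a family of pairwise disjoint connected vertex sets of $G-H$. One can contract at most $d|H|$ members of $\mathcal S$ into vertices of $H$ so that $N_G(S)\cap H$ becomes a clique for every other member $S$. Each of these other members has at most $t-2$ neighbours in $H$.
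\end{lemma}

\begin{proof}
While some remaining member $S$ has two neighbours in $H$ that are non-adjacent in the current minor, contract $S$ into one of them. Each step creates an edge inside $H$, so there are at most $d|H|$ steps. If a remaining member had $t-1$ neighbours in $H$, it would form a $K_t$ minor with them.
\end{proof}

The next lemma says that vertices with nearly $t$ neighbours in a small set $H$ have few other neighbours on average.

\begin{lemma}\label{sparse}
Assume $b$ is an integer with $1\le b\le t/4$, $H\subseteq V(G)$, and $W$ is a subgraph of $G$ of maximum degree at most $t^4$. If each edge of $W$ has an end $x$ with $|N_G(x)\cap H|\ge t-b$, then
\[
e(W)\le \rho(b)|W|+t^{15}|H|.
\]
\end{lemma}

\begin{proof}
Starting from $W-H$, apply (T2) repeatedly to components with more than $t^{12}$ vertices. When a component $F$ is split, charge $t^{3/2}|F|^{-1/2}$ to each of its vertices. The total charge of a vertex is at most $t^{3/2}t^{-6}\sum_{i\ge0}(2/3)^{i/2}\le t^{-4}$. So the deleted vertices, together with $H$, meet at most $|W|+t^4|H|$ edges of $W$.

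Apply Lemma~\ref{contract} to the vertex sets of the remaining components. The contracted components contain at most $d^2t^{12}|H|$ edges of $W$. Let $J$ be any other component and let $P=N_G(V(J))\cap H$. After the contractions $P$ is a clique, and $|P|\le t-2$. We show that $J$ has no $K_q$ minor, where $q=\lceil 8b\log t\rceil+1$.

Suppose it has one. Any two branch sets are joined by an edge of $W$, so all but at most one of them contain a vertex with at least $t-b$ neighbours in $P$. Keep $q-1$ such branch sets. Each of them is non-adjacent to at most $|P|-t+b$ vertices of $P$. Let $P'$ be the set of vertices of $P$ adjacent to at least half of the kept sets. Then
\[
|P'|\ge |P|-2(|P|-t+b)\ge t-2b.
\]
Put each kept set into one of $2b$ groups, uniformly and independently. A given vertex of $P'$ has no neighbour in a given group with probability at most $(1-1/(2b))^{4b\log t}\le t^{-2}$. As $2b|P'|<t^2$, there is an outcome in which every vertex of $P'$ has a neighbour in every group. The unions of the groups are then non-empty, connected and pairwise adjacent. Together with the clique $P'$ they give a $K_t$ minor of $G$, a contradiction.

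Since $q\le 9b\log t\le t^2$, (T1) gives $e(J)\le(\rho(b)-1)|J|$. Summing over the components, we obtain $e(W)\le\rho(b)|W|+(t^4+d^2t^{12})|H|$, which implies the lemma.
\end{proof}

\begin{lemma}\label{over}
Assume $H\subseteq B\subseteq V(G)$ and $X\subseteq V(G)-B$. If each vertex of $X$ has at least $t-1$ neighbours in $B$ and at least $t-r$ neighbours in $H$, then
\[
|X|\le 2\rho(r)|B|+2t^{15}|H|.
\]
\end{lemma}

\begin{proof}
Contract a maximal matching between $X$ and $B-H$, and let $Y\subseteq B-H$ be the set of its ends in $B$. Now each vertex of $Y$ has at least $t-r$ neighbours in $H$. By maximality, $N_G(x)\cap B\subseteq H\cup Y$ for each unmatched $x\in X$.

Process the unmatched vertices $x$ in turn. The set $N_G(x)\cap B$ is not a clique in the current minor, since otherwise $G$ has a $K_t$ minor. Choose two non-adjacent vertices in it, contract $x$ into one of them, and call the resulting edge between them {\em new}. Let $F$ be the final minor restricted to $H\cup Y$. Then $|X|$ is at most $|B|$ plus the number of new edges.

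Let $U$ consist of the vertices of $Y$ of degree more than $t^4$ in $F$, and let $H'=H\cup U$. Then $|U|\le 2d|B|/t^4$. Let $Y'$ consist of the vertices of $Y-U$ with at least $t-1$ neighbours in $H'$ in the graph $F$. By Lemma~\ref{contract}, $|Y'|\le d|H'|$. Each new edge is of one of three kinds.
\begin{itemize}
\item It lies inside $H'\cup Y'$. There are at most $d(d+1)|H'|\le t^3|H|+|B|$ such edges.
\item It joins $H'$ to a vertex $y\in Y-(U\cup Y')$. The vertex $y$ has at most $t-2$ edges to $H'$, and at least $t-r$ of these are not new. So there are at most $r|B|$ such edges.
\item It lies inside $Y-U$. By Lemma~\ref{sparse}, applied in $F$, there are at most $\rho(r)|B|+t^{15}|H|$ such edges.
\end{itemize}
The lemma follows, as $r+2\le\rho(r)$.
\end{proof}

\begin{definition}
Assume each vertex $v$ of $G$ is given a non-negative integer $\lambda(v)$, its {\em level}. For an integer $j$, let $B_j=\{v:\lambda(v)\ge j\}$. For a vertex or vertex set $S$, let $\deg_j(S)=|N(S)\cap B_j|$. A vertex $x$ is {\em crowded} if $\deg_{\lambda(x)+g}(x)\ge t-R$.
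\end{definition}

\begin{lemma}\label{levels}
The levels can be chosen so that the following hold for every vertex $v$, where $j=\lambda(v)$.
\begin{enumerate}
\item[{\rm(P1)}] $\deg_j(v)\le\Delta$ and $\deg_{j-5g}(v)\le 2^{5g}\Delta$.
\item[{\rm(P2)}] If $u=v$, or $u$ is a neighbour of $v$ with $\lambda(u)\le j$, then $\deg_{j+g}(\{u,v\})\le t-2$.
\item[{\rm(P3)}] If $v$ is crowded, then $\deg_j(v)<t+M$.
\item[{\rm(P4)}] For each $i\ge j$, fewer than $M$ neighbours of $v$ are crowded and have level $i$.
\item[{\rm(P5)}] Fewer than $t/100$ neighbours $x$ of $v$ satisfy
\[
\lambda(x)<j,\qquad t-1\le\deg_j(x)\le\Delta,\qquad \deg_{j+g}(x)\ge t-r.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Start with all levels equal to $0$ and with empty graphs $W_0,W_1,\dots$. While some property fails, perform one of the following operations. Each operation has an {\em index} $j\ge0$, and it {\em raises} some vertices of level at most $j$ to level $j+1$.
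\begin{itemize}
\item If (P1), (P3) or (P5) fails at a vertex $v$ of level $j$, raise $v$.
\item If (P2) fails for $u$ and $v$, where $j=\lambda(v)$, raise both $u$ and $v$.
\item If (P4) fails, take a vertex $y$ of level at most $j$ and $M$ crowded neighbours of $y$ of level $j$. Add these $M$ edges and their ends to $W_j$. Raise $y$, and raise each of the $M$ neighbours whose degree in $W_j$ has now reached $M$.
\end{itemize}
Let $n_j=2^{-j}|G|$. We show that at all times
\begin{equation}\label{decay}
|B_j|\le n_j\quad\text{for every integer } j.
\end{equation}
This bounds the levels, so the process stops and the lemma follows.

Inequality (\ref{decay}) holds initially, and it always holds for $j\le0$. Assume it holds just before some operation, and let the sets $B_j$ refer to that moment. Fix $j\ge0$ and put $H=B_{j+g}$, so that $|H|\le t^{-20}n_j$. We count the vertices raised by operations of index $j$, up to and including the present one. Levels never decrease. So any lower bound on a value $\deg_i$ that was used in one of these operations is still true, and a vertex that had level $j$ when it was raised lies in $B_j$.

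\medskip\noindent{\bf Case 1} The vertex was raised because of (P1).

It has degree more than $\Delta$ in $G[B_j]$, or more than $2^{5g}\Delta$ in $G[B_{j-5g}]$. Each alternative applies to at most $2dn_j/\Delta=n_j/25$ vertices.

\medskip\noindent{\bf Case 2} The vertex was raised because of (P2).

The sets $\{u,v\}$ used with index $j$ are connected and pairwise disjoint. At most $|H|$ of them meet $H$. Each of the others has at least $t-1$ neighbours in $H$, so by Lemma~\ref{contract} there are at most $d|H|$ others. This case accounts for at most $2(d+1)|H|=o(n_j)$ vertices.

\medskip\noindent{\bf Case 3} The vertex was raised because of (P3).

Let $X\subseteq B_j$ be the set of these vertices. Each has at least $t-R$ neighbours in $H$ and at least $t+M$ in $B_j$. Let $H'$ consist of $H$ and the vertices of degree more than $t^4$ in $G[B_j]$. By Lemma~\ref{contract}, all but $(d+1)|H'|=o(n_j)$ vertices of $X$ lie outside $H'$ and have at most $t-2$ neighbours in $H'$. They therefore have more than $M$ neighbours in $B_j-H'$. Apply Lemma~\ref{sparse}, with the set $H$ and $b=R$, to the graph formed by the edges of $G[B_j-H']$ that meet $X$. This gives
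\[
|X|\le \frac{2}{M}\bigl(\rho(R)n_j+t^{15}|H|\bigr)+o(n_j)\le\Bigl(\frac1{50}+o(1)\Bigr)n_j .
\]

\medskip\noindent{\bf Case 4} The vertex was raised because of (P4).

An edge enters $W_j$ only when both its ends have level at most $j$, and then one end is raised. So no edge enters twice. Between operations, every vertex of level at most $j$ has degree less than $M$ in $W_j$. Hence $W_j$ has maximum degree less than $2M$. Each edge of $W_j$ has an end with at least $t-R$ neighbours in $H$. All vertices of $W_j$ lie in $B_j$, except possibly the vertex $y$ of the present operation, so $|W_j|\le2n_j$. Every vertex raised in this case has degree at least $M$ in $W_j$. By Lemma~\ref{sparse}, their number is at most
\[
\frac2M\bigl(2\rho(R)n_j+t^{15}|H|\bigr)\le\Bigl(\frac1{25}+o(1)\Bigr)n_j.
\]

\medskip\noindent{\bf Case 5} The vertex was raised because of (P5).

Let $Y\subseteq B_j$ be the set of these vertices. For each $v\in Y$, record $\lceil t/100\rceil$ edges $vx$ that witnessed the failure of (P5) at $v$. Let $W$ be the graph formed by the recorded edges. No edge is recorded twice, because a witness has level less than $j$ when it is used. When a witness $x$ is used for the last time, it has at most $\Delta$ neighbours of level at least $j$, and these include every vertex for which it has been used. So $W$ has maximum degree at most $t+\Delta$. Lemma~\ref{over}, with $B=B_j$, bounds the number of vertices of $W$ outside $B_j$. Lemma~\ref{sparse} with $b=r$ then gives
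\[
\frac{t}{100}|Y|\le e(W)\le 3\rho(r)^2n_j+t^{16}|H|.
\]
Since $\rho(r)^2=o(t)$, we have $|Y|=o(n_j)$.

\medskip
In total, operations of index $j$ have raised at most $(7/50+o(1))n_j\le n_j/4$ vertices. So after the present operation, for each $i\ge1$, at most $\sum_{j\ge i-1}n_j/4=n_i$ vertices have level at least $i$. This proves (\ref{decay}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $G$ is $K_t$-minor-free, all lists $L(v)$ have exactly $t-1$ colours, and adjacent lists share at most $s$ colours. Fix levels as in Lemma~\ref{levels}.

We colour $G$ in rounds, numbered downwards from $\max_v\lambda(v)+5g$ to $0$. At any moment, $A(v)$ denotes the set of colours of $L(v)$ that are not used on a neighbour of $v$. A vertex $v$ is {\em watched} from the start of round $\lambda(v)+5g$ until it is coloured. It is {\em active} from the start of round $\lambda(v)+3g$ until it is coloured. Let $a(v)$ be the size of $A(v)$ when $v$ becomes active. We call $v$ {\em poor} if $a(v)<R$, and {\em critical} if $a(v)<r$. Critical vertices are poor.

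Each vertex $v$ is coloured in round $\tau(v)$, defined as follows. If $v$ is critical and $\deg_{\lambda(v)}(v)\ge t-1$, then $\tau(v)$ is the largest $j$ with $\deg_j(v)\ge t-1$. Otherwise $\tau(v)=\lambda(v)$. By (P2),
\begin{equation}\label{tau}
\lambda(v)\le\tau(v)<\lambda(v)+g.
\end{equation}
Round $j$ has two steps. Step 1 colours the poor vertices $v$ with $\tau(v)=j$. Step 2 colours the remaining vertices of level $j$, none of which is poor.

A poor vertex $x$ has at least $t-R$ neighbours coloured before it becomes active. By (\ref{tau}), they all have level more than $\lambda(x)+2g$. So every poor vertex is crowded. In the same way,
\begin{equation}\label{crit}
\deg_{\lambda(x)+2g}(x)\ge t-r\quad\text{for every critical vertex } x.
\end{equation}

We maintain the following two conditions.
\begin{enumerate}
\item[(A)] For every watched vertex $v$, the set $A(v)$ has lost at most $t/10$ colours since $v$ became watched.
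\item[(B)] Every active vertex $v$ that is not critical has $|A(v)|\ge a(v)/2$.
\end{enumerate}
Assume that (A) and (B) held at the start of each step so far, including the present one. We show that the present step can be carried out so that they remain true.

\begin{claim}\label{sum}
At the start of any of these steps, adjacent active vertices $u,v$ satisfy $|A(u)|+|A(v)|\ge 3t/4$.
\end{claim}

\noindent{\bf Proof of Claim \ref{sum}.}
Let the round be $j$, and assume $j-3g\le\lambda(u)\le\lambda(v)\le j$. Let $C_u\subseteq L(u)$ be the set of colours that $u$ lost before it became watched, and define $C_v$ likewise. By (\ref{tau}), each colour in $C_u\cup C_v$ is used on a neighbour of $u$ or $v$ of level more than $\lambda(u)+4g\ge\lambda(v)+g$. So $|C_u\cup C_v|\le t-2$ by (P2). Also $|C_u\cap C_v|\le|L(u)\cap L(v)|\le s$. By (A),
\[
|A(u)|+|A(v)|\ge 2(t-1)-(t-2+s)-\frac t5\ge\frac{3t}4 .
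\]
This proves Claim \ref{sum}.

\medskip
In particular, two active poor vertices are never adjacent, and an active neighbour $v$ of an active poor vertex has $|A(v)|\ge t/2$.

\medskip\noindent{\bf Step 1 of round $j$.}
The vertices to be coloured are pairwise non-adjacent, so it suffices to show that each such vertex $x$ has $A(x)\ne\emptyset$. If $x$ is not critical, this follows from (B).

Assume $x$ is critical. By the definition of $\tau(x)=j$, it has at most $t-2$ neighbours in $B_{j+1}$. Suppose a neighbour $u$ of level at most $j$ is already coloured. Then $\tau(u)>j\ge\lambda(u)$, so $u$ is critical. By (\ref{tau}), $\tau(u)<j+g<\lambda(x)+2g$. Thus $u$ and $x$ were adjacent active poor vertices in round $\tau(u)$, which is impossible. So $x$ has at most $t-2$ coloured neighbours, and $A(x)\neq\emptyset$. Give $x$ any colour of $A(x)$.

\begin{claim}\label{one}
While a vertex $v$ is watched, it loses at most $t/50$ colours in Steps~1. While it is active, it loses at most $a(v)/25$ colours in Steps~1.
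\end{claim}

\noindent{\bf Proof of Claim \ref{one}.}
Let $x$ be a poor neighbour of $v$ that is coloured while $v$ is watched. Then $\lambda(v)\le\tau(x)\le\lambda(v)+5g$.

If $\lambda(x)\ge\lambda(v)$, then $x$ is crowded and lies in one of $5g+1$ levels. By (P4) and (\ref{const}), there are at most $t/100$ such vertices $x$.

If $\lambda(x)<\lambda(v)$, then $\tau(x)>\lambda(x)$. So $x$ is critical and
\[
t-1\le\deg_{\tau(x)}(x)\le\deg_{\lambda(v)}(x)\le\deg_{\lambda(x)}(x)\le\Delta.
\]
Moreover $\lambda(v)+g\le\tau(x)+g<\lambda(x)+2g$, so $\deg_{\lambda(v)+g}(x)\ge t-r$ by (\ref{crit}). By (P5), there are fewer than $t/100$ such vertices $x$.

This proves the first statement. If $v$ loses a colour in a Step~1 while it is active, then Claim~\ref{sum} gives $a(v)\ge t/2$, and so $t/50\le a(v)/25$. This proves Claim \ref{one}.

\medskip\noindent{\bf Step 2 of round $j$.}
Let $U_j$ be the set of uncoloured vertices of level $j$. By (B), $|A(u)|\ge R/2$ for $u\in U_j$. Each $u\in U_j$ draws a sequence of $m$ colours uniformly from $A(u)$, all draws being independent. For a watched vertex $v$, let $Z_j(v)$ be the number of draws by neighbours of $v$ that land in $A(v)$. Its expectation is
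\[
\mu_j(v)=m\sum_{u\in N(v)\cap U_j}\frac{|A(u)\cap A(v)|}{|A(u)|}.
\]

\begin{claim}\label{two}
The sum of $\mu_i(v)$ over the rounds $i\ge j$ in which $v$ is watched during Step~2 is at most $t/500$. The sum over those in which $v$ is active during Step~2 is at most $a(v)/100$.
\end{claim}

\noindent{\bf Proof of Claim \ref{two}.}
A neighbour $u$ of $v$ contributes in at most one round, and only if $\lambda(u)\ge\lambda(v)$. By (P1), at most $\Delta$ neighbours contribute. Each contributes at most $2ms/R$, so the first sum is at most $t/500$ by (\ref{const}).

Assume $v$ is active and not poor. At the time when $u$ contributes, both $|A(u)|$ and $|A(v)|$ are at least $R/2$. By Claim~\ref{sum}, one of them is at least $3t/8$. So their product is at least $Rt/6$, and $u$ contributes at most
\[
\frac{ms}{|A(u)|}\le\frac{6ms|A(v)|}{Rt}\le\frac{6ms}{Rt}\,a(v).
\]
By (\ref{const}), the second sum is at most $a(v)/100$.

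Assume $v$ is active and poor. By (P3), it has fewer than $t+M$ neighbours of level at least $\lambda(v)$. At least $t-R$ of them were coloured before $v$ became active. So at most $M+R$ neighbours $u$ contribute to the second sum. Each has $|A(u)|\ge t/2$ and contributes at most $2ma(v)/t$. By (\ref{const}), the sum is again at most $a(v)/100$. This proves Claim \ref{two}.

\medskip
For a watched vertex $v$, let $E_v$ be the event that at least one of the following holds:
\begin{itemize}
\item $Z_j(v)>2\mu_j(v)+m$;
\item $v\in U_j$, and every colour drawn by $v$ is also drawn by a neighbour of $v$.
\end{itemize}
The variable $Z_j(v)$ is a sum of independent indicators, so the expectation of $\exp(Z_j(v))$ is at most $\exp(2\mu_j(v))$. By Markov's inequality, the first alternative has probability at most $e^{-m}$.

Suppose $v\in U_j$, and condition on draws of its neighbours for which the first alternative fails. By Claim~\ref{two} and (B), these draws cover at most $a(v)/50+m\le|A(v)|/3$ colours of $A(v)$. So the second alternative has conditional probability at most $3^{-m}$. Hence $E_v$ has probability at most $2t^{-110}$.

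By (P1), the event $E_v$ is determined by the sequences of at most $\Delta+1$ vertices. Watched vertices have level at least $j-5g$, so (P1) also shows that a vertex of $U_j$ has at most $2^{5g}\Delta\le t^{102}$ watched neighbours. Thus $E_v$ is mutually independent of all but at most $t^{105}$ of the other events. By (T3), there is an outcome in which no $E_v$ occurs. Fix one, and give each $u\in U_j$ a colour drawn by $u$ and by none of its neighbours. The colouring remains proper, and each watched vertex $v$ loses at most $2\mu_j(v)+m$ colours in this step.

\medskip
It remains to check (A) and (B) after either step. By Claims~\ref{one} and~\ref{two}, a watched vertex has lost at most
\[
\frac t{50}+\frac{2t}{500}+(5g+1)m\le\frac t{10}
\]
colours since it became watched. An active vertex $v$ that is not critical has lost at most
\[
\frac{a(v)}{25}+\frac{2a(v)}{100}+(3g+1)m\le\frac{a(v)}2
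\]
colours since it became active, because $a(v)\ge t^{1/3}$ and $gm=O((\log t)^2)$. So (A) and (B) are maintained. After round $0$ we have an $L$-colouring of $G$.
\end{proof}

The first example in Theorem~\ref{sharp} is well known. The second adapts the construction of Steiner \cite{Steiner}, which builds on \cite{BJW}. The change is that each list contains only about half of the relevant colours.

\medskip
\begin{proof}[Proof of Theorem \ref{sharp}]
Give $t-2$ independent vertices pairwise disjoint lists of size $t-2$. For each colouring of them from their lists, add a vertex that is adjacent to all of them and whose list is the set of colours used. This graph has treewidth at most $t-2$, so it has no $K_t$ minor. Adjacent lists share one colour, and there is no colouring from the lists.

For the second statement, choose $0<\eta<1/10$ so that $p=1/2+2\eta$ satisfies $2p^2<1/2+\varepsilon$. Let $n=\lfloor(1-\eta)t\rfloor$, and take disjoint sets $X,Y,Z$ of sizes $n,n,n-1$. For each $x\in X$, form $S_x\subseteq Y\cup Z$ by including each element with probability $p$, all choices being independent. By Chernoff's bound, with probability $1-o(1)$ we have
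\[
|S_x|\ge t-1\quad\text{and}\quad|S_x\cap S_{x'}|\le(1/2+\varepsilon)t\quad\text{for all distinct } x,x'\in X.
\]
Let $F$ be the graph on $X\cup Y$ in which $X$ and $Y$ are cliques and each $x\in X$ is joined to $S_x\cap Y$.

Suppose $F$ has a $K_t$ minor. At most $n$ branch sets meet $Y$, so at least $\eta t$ lie inside $X$. At least $\eta t/2$ of these have at most $2/\eta$ vertices. The same is true with $X$ and $Y$ exchanged. Fix two such families of disjoint sets, one in $X$ and one in $Y$. The probability that each set of the first is adjacent to each set of the second is at most
\[
\bigl(1-(1-p)^{4/\eta^2}\bigr)^{\eta^2t^2/4}=e^{-\Omega(t^2)}.
\]
There are at most $(n+1)^{2n}$ pairs of families. So we may fix an outcome in which the sets $S_x$ satisfy the bounds above and $F$ has no $K_t$ minor.

Give the vertices of $Y$ lists of size $t-1$ that are disjoint from each other and from $Z$. For each colouring $f$ of $Y$ from these lists, take a copy of $F$, and identify all the copies along the clique $Y$. Gluing along a clique creates no $K_t$ minor. In the copy for $f$, give $x\in X$ the list $f(S_x\cap Y)\cup(S_x\cap Z)$. All lists have at least $t-1$ colours, and adjacent lists share at most $(1/2+\varepsilon)t$ colours. If $Y$ is coloured by $f$, then the clique $X$ in the copy for $f$ must be coloured from $Z$. This is impossible, since $|Z|<|X|$.
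\end{proof}

\section{Some Remarks and Questions}

Theorem~\ref{main} is false for correspondence colouring, even if each edge forbids at most two pairs of colours. Smith-Roberge \cite{Smith} constructed such an instance on a planar graph, with lists of size $4$ and no colouring. Take $t-5$ new vertices with $t-1$ colours each. For each colouring of them, take a copy of her instance and join it completely to the new vertices. Give each vertex of the copy $t-5$ extra colours, one in conflict with the chosen colour of each new vertex. The resulting graph has no $K_t$ minor and no colouring. In our proof, it is Claim~\ref{sum} that fails for correspondences.

Theorems~\ref{main} and~\ref{sharp} leave a polylogarithmic gap. The ratio $1/2$ in Theorem~\ref{sharp} is the same as the ratio in Zhu's theorem, which suggests the following.

\begin{question}\label{q2}
Is every $K_t$-minor-free graph $(t-1,\varepsilon t)$-choosable for some absolute constant $\varepsilon>0$? Can $\varepsilon$ be taken arbitrarily close to $1/2$ when $t$ is large?
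\end{question}

A positive answer to the first part would need further ideas. By choosing random lists from a set of $\lceil 2t/\varepsilon\rceil$ colours, it would show that $K_t$-minor-free graphs with at most $t^2$ vertices are $O(t)$-colourable. By the reduction of Delcourt and Postle \cite{DP}, this implies the linear Hadwiger theorem \cite{NS}.

For $3\le t\le9$, a $K_t$-minor-free graph $F$ has at most $(t-2)|F|$ edges \cite{Mader,Jor,ST}. It therefore has an orientation with out-degrees at most $t-2$, and so it is $(t-1,1)$-choosable. Theorem~\ref{main} gives the same conclusion for large $t$.

\begin{question}
Is every $K_t$-minor-free graph $(t-1,1)$-choosable for all $t\ge 10$?
\end{question}

Our method says nothing new about planar graphs. In particular, it does not settle \v{S}krekovski's conjecture \cite{Skr} that they are $(3,1)$-choosable, or the conjecture of K\"undgen and Ramamurthi \cite{KR} on symmetric lists. Both are recalled at the end of \cite{Zhu}.

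\end{document}
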